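\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathfrak B}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\dir}{\operatorname{dir}}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\im}{\operatorname{im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\title[A short computation of $\mathcal Z_{k+1}(G_k)$]
{A Short Proof of the Homological Description of Equivariant
Geometric Bordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

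\begin{abstract}
Using affine simplices in $G_k=(\Z_2)^k$, we give a short proof of two
theorems of Chen, Li and L\"u \cite{CLL}: the bordism group
$\mathcal Z_{k+1}(G_k)$ of effective $G_k$-actions on closed
$(k+1)$-manifolds with isolated fixed points is the top homology of a
finite complex $\B_\bullet(G_k)$, and its dimension is given by a closed
formula. We read the boundary operator directly from the poles of the
classical localization sum, and we prove exactness below the top degree
by coning. The argument needs no evenness theorem, no homotopy types of
links and no spectral sequence.
\end{abstract}

\maketitle

\section{Introduction}

Let $G_k=(\Z_2)^k$ with $k\ge1$, and let $\mathcal Z_n(G_k)$ be the
group of unoriented equivariant bordism classes of closed connected
smooth $n$-manifolds carrying an effective $G_k$-action with finitely
many fixed points. The study of these groups goes back to Conner and
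Floyd \cite{CF}, who attached to such a manifold the formal sum of its
tangent representations,
\[
 \phi_n([M])=\sum_{p\in M^{G_k}}[T_pM].
\]
Stong \cite{St} proved that this sum determines the bordism class. By
the work of tom Dieck \cite{tD} and of Kosniowski and Stong \cite{KS},
the sums that occur are those for which certain rational functions are
polynomials. This criterion holds in all degrees, but it gives no
formula for the size of $\mathcal Z_n(G_k)$.

For $n=k$, L\"u and Tan \cite{LT} expressed realizability as the
vanishing of a differential. Chen, L\"u and Tan \cite{CLT} then computed
$\mathcal Z_k(G_k)$ as the top homology of the \emph{universal complex}
$X(G_k)$, the simplicial complex of linearly independent subsets of
$G_k$. For general $n$, Li, Chen, L\"u and Shen \cite{LCLS} converted
the localization criterion into a finite list of parity conditions,
their \emph{evenness theorem}.

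Building on that theorem, Chen, Li and L\"u \cite{CLL} settled the case
$n=k+1$. They introduced a chain complex $\B_\bullet(G_k)$ and a
dualization map $D$, both defined in Section~\ref{sec:complex} below,
and proved the following two results.

\begin{theorem}[{\cite[Theorem 1.1]{CLL}}]\label{thm:iso}
For all $k\ge1$, the composite $D\circ\phi_{k+1}$ is an isomorphism
\[
 \mathcal Z_{k+1}(G_k)\cong H_{k-2}\bigl(\B_\bullet(G_k)\bigr).
\]
\end{theorem}

For $-1\le p\le k-1$, put
\begin{equation}\label{eq:numbers}
 f_{p,k}=\frac{\prod_{j=0}^{p}(2^k-2^j)}{(p+1)!},\qquad
 A_{p,k}=\sum_{\ell=0}^{k-p-1}(-1)^{k-p-1-\ell}\,
 \frac{\prod_{j=1}^{\ell}(2^k-2^{p+j})}{\ell!}.
\end{equation}
Then $f_{p,k}$ counts the $p$-simplices of $X(G_k)$, and $A_{p,k}$ is,
up to sign, the reduced Euler characteristic of the link of a
$p$-simplex. These links are wedges of top-dimensional spheres
\cite{BGVV}, so $A_{p,k}$ is also the number of spheres, as in
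\cite{CLL}. We use only the expressions \eqref{eq:numbers}.

\begin{theorem}[{\cite[Theorem 1.2]{CLL}}]\label{thm:dim}
If $k\ge2$, then
\[
 \dim_{\Z_2}\mathcal Z_{k+1}(G_k)
 =A_{0,k}f_{0,k}+\sum_{p=1}^{k-2}\frac{A_{p,k}f_{p,k}}{p+2}
 +kA_{-1,k}-\Bigl(k-\frac1{k+1}\Bigr)f_{k-1,k}.
\]
\end{theorem}

The proof in \cite{CLL}, the only earlier one we know, translates the
evenness conditions into a cycle condition on a double complex. It then
uses the homotopy types of the links to follow a spectral sequence to
its third page. We prove both theorems directly from the classical
results of Stong, tom Dieck and Kosniowski--Stong, in three steps.

Our first step is to regard the equivalence classes of simplices in
\cite{CLL} as affine simplices up to translation. The horizontal
differential becomes the ordinary simplicial boundary, and dualization
amounts to taking barycentric coordinates.

Our second step is a first-order Laurent expansion. It shows that the
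boundary of $D(\tau)$ records exactly the poles of the term contributed
by $\tau$ to the localization sum. This gives Theorem~\ref{thm:iso}.

Our third step is to grade the complex by the subgroups of $G_k$. Coning
with the vectors of a basis, together with one explicit boundary
identity, shows that there is no homology below the top degree.
Theorem~\ref{thm:dim} is then an Euler characteristic.

The complex, the map $D$ and the vector $\alpha$ in
Lemma~\ref{lem:boundary} (the ``dual pivot'') are due to Chen, Li and
L\"u, and Lemma~\ref{lem:lift} is a one-formula version of their lifting
lemma \cite[Lemma 5.2]{CLL}. Poles are also examined one weight at a
time in \cite{LCLS}. The generating function in
Section~\ref{sec:cycle} is the usual one for characteristic numbers.
Coning is a standard device for matroid complexes and geometric
lattices; see \cite{Bj} for background.

Section~\ref{sec:loc} recalls the localization criterion, and
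Section~\ref{sec:complex} defines the complex and the dualization.
Theorem~\ref{thm:iso} is proved in Section~\ref{sec:cycle} and
Theorem~\ref{thm:dim} in Section~\ref{sec:homology}. The appendix
matches our definitions with those of \cite{CLL}.

\section{Fixed point data and the localization criterion}\label{sec:loc}

From now on we write $G=G_k$ and $V=\Hom(G,\Z_2)$. Chains have
coefficients in $\Z_2$, and subgroups of $G$ are regarded as vector
spaces.

\begin{notation}[Weight monomials]
A \emph{weight} of a subgroup $H\subseteq G$ is an element of
$\Hom(H,\Z_2)$. A real representation of $H$ is a sum of lines, so we
record it as the formal commutative product $\tau$ of its weights, its
\emph{weight monomial}. It is faithful exactly when these weights span
$\Hom(H,\Z_2)$. If $H$ has rank $r$, we let $\mathcal F(H)$ be the
vector space with basis the faithful monomials of degree $r+1$ all of
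whose weights are nonzero. Thus $\phi_{k+1}$ takes values in
$\mathcal F(G)$.
\end{notation}

Let $S=\operatorname{Sym}(V)=H^*(BG;\Z_2)$. For a monomial $\tau$ of
$G$, let $e(\tau)\in S$ be the product of its weights, and let
$f(\tau)\in S$ be the value of a symmetric polynomial $f$ on them. The
following classical theorem is our only topological input. For this
formulation of the criterion, see \cite[Theorem 1.1]{LCLS} or
\cite[Theorem 2.2]{CLT}.

\begin{theorem}[Stong \cite{St}; tom Dieck \cite{tD};
Kosniowski--Stong \cite{KS}]\label{thm:loc}
The map $\phi_n$ is injective. If $\mathcal A$ is a finite set of
faithful degree-$n$ monomials of $G$ with nonzero weights, then
$\sum_{\tau\in\mathcal A}\tau\in\im\phi_n$ if and only if
\[
 \sum_{\tau\in\mathcal A}\frac{f(\tau)}{e(\tau)}\in S
\]
for all symmetric polynomials $f$ in $n$ variables over $\Z_2$.
\end{theorem}

\section{Affine simplices and the dualization isomorphism}
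\label{sec:complex}

\subsection{The complex}

Let $\widetilde C_\bullet$ be the augmented chain complex of $X(G)$,
with boundary $d$. The letter $\sigma$ denotes a linearly independent
subset of $G$, possibly empty, and $\langle\sigma\rangle$ is its span.
We write $v*\sigma=\{v\}\cup\sigma$ for $v\notin\langle\sigma\rangle$,
and extend this linearly, so that
\begin{equation}\label{eq:join}
 d(v*\sigma)=\sigma+v*d\sigma.
\end{equation}

An \emph{affine $m$-simplex} is a set
$\Delta=\{a_0,\dots,a_m\}\subseteq G$ such that
$a_1+a_0,\dots,a_m+a_0$ are linearly independent. Their span
$\dir\Delta$ does not depend on the ordering. For $m\ge1$, we write
$[\Delta]=[a_0,\dots,a_m]$ for the class of $\Delta$ under translation
by $G$. Define
\[
 \delta[\Delta]=\sum_{a\in\Delta}[\Delta\setminus\{a\}]\quad(m\ge2),
 \qquad \delta[a,b]=a+b\in G,\qquad \delta g=0\quad(g\in G),
\]
where the first sum is formal. These formulas respect translation.
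Moreover $\delta^2=0$. For $m\ge3$ this is the usual simplicial
identity, and for $m=2$ it reads $(a+b)+(b+c)+(c+a)=0$.

\begin{definition}[The complex]\label{def:complex}
Let $\widehat\B_\bullet$ be the direct sum of
$G\otimes\widetilde C_\bullet$ and the vector space with basis the
symbols
\[
 [\Delta]\otimes\sigma,\qquad |\Delta|\ge2,\quad
 \dir\Delta\cap\langle\sigma\rangle=0,
\]
which we call \emph{cells}. The \emph{support} of this cell is the
subgroup $\dir\Delta\oplus\langle\sigma\rangle$, and the support of
$g\otimes\sigma$ is $\langle\sigma\rangle$. Let $M(H)$ be the span of
the cells and the elements $g\otimes\sigma$ with support $H$, and set
\[
 \widehat\B_{r-2}=\bigoplus_{\operatorname{rank}H=r}M(H),\qquad
 \partial(\xi\otimes\sigma)=\delta\xi\otimes\sigma+\xi\otimes d\sigma,
\]
where $0\le r\le k$ and $\xi$ is either a class $[\Delta]$ or an element
of $G$. Finally, $\B_\bullet=\B_\bullet(G_k)$ is the subcomplex obtained
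by omitting the summand $G\otimes\widetilde C_{k-1}$ from the top group
$\widehat\B_{k-2}$.
\end{definition}

We have $\partial^2=0$, because $\delta$ and $d$ commute and have square
zero. By inspection, $\partial M(H)$ lies in the sum of the $M(K)$ over
the subgroups $K$ of index two in $H$.

\subsection{Dual data}

Let $H$ have rank $r$, and let $\tau=\rho_0\cdots\rho_r$ be a monomial
in $\mathcal F(H)$. We use $(\rho_0,\dots,\rho_r)$ to identify $H$ with
a hyperplane
\[
 \Bigl\{y\in\Z_2^{r+1}\Bigm|\sum_{i\in\Lambda}y_i=0\Bigr\}.
\]
Here $|\Lambda|\ge2$, since no weight is zero. The standard basis vector
$e_i$ lies in $H$ if $i\notin\Lambda$, and in the other coset of $H$ if
$i\in\Lambda$. So $\{e_i\mid i\in\Lambda\}$ can be translated into $H$,
and we obtain a cell with support $H$,
\begin{equation}\label{eq:D}
 D(\tau)=[\{e_i\mid i\in\Lambda\}]\otimes\{e_i\mid i\notin\Lambda\}.
\end{equation}
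It does not depend on the order of the factors of $\tau$.

\begin{lemma}[Dualization]\label{lem:dual}
The map $D$ is a bijection from the monomials of $\mathcal F(H)$ to the
cells with support $H$. In particular,
$D\colon\mathcal F(G)\to\B_{k-2}$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $[a_0,\dots,a_m]\otimes\{s_{m+1},\dots,s_r\}$ have support $H$.
Every element of $H$ is uniquely of the form
\[
 \sum_{i\le m}y_ia_i+\sum_{i>m}y_is_i
 \qquad\text{with }\sum_{i\le m}y_i=0,
\]
and translating the $a_i$ does not change the $y_i$. The coordinates
$y_0,\dots,y_r$ are nonzero weights of $H$ that form a faithful
monomial. They send $a_i+a_j$ to $e_i+e_j$ and $s_i$ to $e_i$, so this
construction is inverse to \eqref{eq:D}.
\end{proof}

For $0\ne\rho\in V$, let $\partial_\rho\colon\mathcal F(G)\to
M(\ker\rho)$ be the corresponding component of $\partial D$.

\begin{lemma}[Boundary of a monomial]\label{lem:boundary}
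Let $\tau\in\mathcal F(G)$ be a monomial. The weight $\rho$ occurs in
$\tau$ at most twice, and
\[
 \partial_\rho\tau=
 \begin{cases}
  0,&\text{if $\rho$ does not occur},\\
  D\bigl((\tau/\rho)|_{\ker\rho}\bigr),&\text{if $\rho$ occurs once},\\
  \alpha\otimes\{\alpha_2,\dots,\alpha_k\},
   &\text{if $\tau=\rho^2\rho_2\cdots\rho_k$}.
 \end{cases}
\]
In the last case, $\alpha,\alpha_2,\dots,\alpha_k$ is the basis dual to
$\rho,\rho_2,\dots,\rho_k$.
\end{lemma}

\begin{proof}
Write $\tau=\rho_0\cdots\rho_k$. The only nontrivial linear relation
among the factors is $\sum_{i\in\Lambda}\rho_i=0$. Hence $\rho_i$ is
repeated exactly when $i\in\Lambda$ and $|\Lambda|=2$, and it then
occurs twice.

Each index $i$ with $\rho_i$ not repeated contributes one term to
$\partial D(\tau)$, obtained by deleting $e_i$ from \eqref{eq:D}. As
$\ker\rho_i=G\cap\{y_i=0\}$, this term is
$D((\tau/\rho_i)|_{\ker\rho_i})$. There is a further term only if
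$|\Lambda|=2$, say $\Lambda=\{0,1\}$. It is
$(e_0+e_1)\otimes\{e_2,\dots,e_k\}$. Its support is $\ker\rho_1$, and
$e_0+e_1,e_2,\dots,e_k$ is the basis dual to $\rho_1,\dots,\rho_k$.
\end{proof}

\section{The localization criterion as a cycle condition}
\label{sec:cycle}

Take an integer $N\ge2^k$ and indeterminates $b_0,\dots,b_N$. Put
\[
 B(t)=\sum_{j=0}^Nb_jt^j,\qquad \beta(t)=\frac{B(t)}t,\qquad
 L(\rho_0\cdots\rho_k)=\prod_{i=0}^k\beta(\rho_i),
\]
and extend $L$ linearly to $\mathcal F(G)$. The values of $L$ are
polynomials in the $b_j$ with coefficients in the fraction field of $S$.

\begin{proposition}[Poles and boundaries]\label{prop:poles}
Let $z\in\mathcal F(G)$ and $0\ne\rho\in V$. No coefficient of $L(z)$
has a pole along $\rho$ if and only if $\partial_\rho z=0$.
\end{proposition}

\begin{proof}
Put $K=\ker\rho$, choose $v\in G\setminus K$, and let
$W=\{\lambda\in V\mid\lambda(v)=0\}$. Restriction identifies $W$ with
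$\Hom(K,\Z_2)$. Each weight other than $0$ and $\rho$ is uniquely
$\lambda+\epsilon\rho$ with $0\ne\lambda\in W$ and $\epsilon\in\Z_2$.
If $F$ is the fraction field of $\operatorname{Sym}(W)$, then that of
$S$ is $F(\rho)$, so we may expand in Laurent series in $\rho$.

For $0\ne\lambda\in W$, set
\[
 u_\lambda=\beta(\lambda)=\frac{B(\lambda)}\lambda,\qquad
 u'_\lambda=\beta'(\lambda)
 =\frac{B'(\lambda)}\lambda+\frac{B(\lambda)}{\lambda^2}.
\]
By the Chinese remainder theorem modulo
$t\prod_{\lambda}(t-\lambda)^2$, which has degree $2^k-1$, a polynomial
of degree at most $N$ over $F$ can take any prescribed value at $0$,
together with any prescribed values and first derivatives at the points
$\lambda$. Hence $b_0$, the $u_\lambda$ and the $u'_\lambda$ are
linearly independent linear forms in $F[b_0,\dots,b_N]$. They are
therefore algebraically independent over $F$.

Define a linear map $\Psi\colon M(K)\to F[b_0,\dots,b_N][\rho^{-1}]$ by
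\begin{align*}
 D(\lambda_1\cdots\lambda_k)&\longmapsto
   \rho^{-1}b_0\,u_{\lambda_1}\cdots u_{\lambda_k},\\
 v\otimes\sigma&\longmapsto
   \rho^{-2}b_0^2\,u_{\lambda_2}\cdots u_{\lambda_k},\\
 \alpha_i\otimes\sigma&\longmapsto
   \rho^{-1}b_0^2\,u'_{\lambda_i}\prod_{j\ne i}u_{\lambda_j}.
\end{align*}
In the first line, $\lambda_1\cdots\lambda_k$ runs over the monomials of
$\mathcal F(K)$. In the other two,
$\sigma=\{\alpha_2,\dots,\alpha_k\}$ runs over the bases of $K$, and
$\lambda_2,\dots,\lambda_k$ is the dual basis of $W$. The elements on
the left form a basis of $M(K)$, by Lemma~\ref{lem:dual} and because
$\{v\}\cup\sigma$ is a basis of $G$. Their images are distinct monomials
in $\rho^{-1},b_0,u_\lambda,u'_\lambda$. So $\Psi$ is injective, and it
suffices to show that the polar part of $L(\tau)$ is
$\Psi(\partial_\rho\tau)$ for each monomial $\tau$.

In characteristic two we have
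\begin{gather*}
 \beta(\rho)=b_0\rho^{-1}+O(1),\qquad
 \beta(\rho)^2=b_0^2\rho^{-2}+O(1),\\
 \beta(\lambda+\epsilon\rho)
 =u_\lambda+\epsilon\rho\,u'_\lambda+O(\rho^2).
\end{gather*}
We compare with the three cases of Lemma~\ref{lem:boundary}. If $\rho$
does not occur in $\tau$, there is no pole. If
$\tau=\rho\prod_{i=1}^k(\lambda_i+\epsilon_i\rho)$, the polar part is
$\Psi(D(\lambda_1\cdots\lambda_k))=\Psi(\partial_\rho\tau)$. If
$\tau=\rho^2\prod_{i=2}^k(\lambda_i+\epsilon_i\rho)$, then the
$\lambda_i$ form a basis of $W$. With $\sigma$ its dual basis as above,
the polar part is
\[
 \Psi\Bigl(\bigl(v+\textstyle\sum_i\epsilon_i\alpha_i\bigr)
 \otimes\sigma\Bigr).
\]
This equals $\Psi(\partial_\rho\tau)$, because
$v+\sum_i\epsilon_i\alpha_i,\alpha_2,\dots,\alpha_k$ is the basis dual
to $\rho,\lambda_2+\epsilon_2\rho,\dots,\lambda_k+\epsilon_k\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
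As a polynomial in the $b_j$, the product $\prod_{i=0}^kB(x_i)$ has as
its coefficients the monomial symmetric polynomials with exponents at
most $N$. As $N$ grows, these span all symmetric polynomials. By
Theorem~\ref{thm:loc}, an element $z\in\mathcal F(G)$ thus lies in
$\im\phi_{k+1}$ if and only if the coefficients of $L(z)$ lie in $S$ for
every $N\ge2^k$.

These coefficients have products of weights as denominators, and $S$ is
a unique factorization domain. So they lie in $S$ exactly when they have
no pole along any $\rho\ne0$. By Proposition~\ref{prop:poles}, this
means that $\partial Dz=0$. Since $\phi_{k+1}$ is injective and $D$ is
bijective, $D\circ\phi_{k+1}$ maps $\mathcal Z_{k+1}(G)$ isomorphically
onto the cycles of $\B_{k-2}$. They form $H_{k-2}(\B_\bullet)$, because
$k-2$ is the top degree.
\end{proof}

\section{The homology of the complex}\label{sec:homology}

\subsection{Exactness below the top degree}

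\begin{lemma}[Coning]\label{lem:cone}
We have $H_i(\widehat\B_\bullet)=0$ for $i<k-2$.
\end{lemma}

\begin{proof}
For $v\in G$, define $h_v\colon M(H)\to M(H+\langle v\rangle)$ by
\[
 h_v(\xi\otimes\sigma)=
 \begin{cases}
  \xi\otimes(v*\sigma),&v\notin H,\\
  0,&v\in H.
 \end{cases}
\]
Then $P_v=1+\partial h_v+h_v\partial$ is a chain map homotopic to the
identity. If $v\notin H$, then $P_v$ vanishes on $M(H)$, by
\eqref{eq:join}. If $v\in H$, then $P_v=1+h_v\partial$ on $M(H)$. For
$K$ of index two in $H$, the map $h_v$ either kills $M(K)$ or sends it
into $M(H)$. So in all cases $P_vM(H)\subseteq M(H)$.

Let $v_1,\dots,v_k$ be a basis of $G$. A proper subgroup $H$ misses some
$v_j$, so $P_{v_1}\cdots P_{v_k}$ vanishes on $M(H)$. This product is
therefore zero in all degrees below $k-2$, and it induces the identity
on homology.
\end{proof}

\begin{lemma}[The omitted summand]\label{lem:lift}
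We have $\partial\widehat\B_{k-2}=\partial\B_{k-2}$.
\end{lemma}

\begin{proof}
The summand $G\otimes\widetilde C_{k-1}$ is spanned by the elements
$g\otimes\sigma$ with $\sigma$ a basis of $G$ and $g\in\sigma$. Write
$\sigma=g*\eta$, let $w\in G$ be the sum of the vertices of $\eta$, and
put
\[
 y=[0,g]\otimes\eta+[0,g,w]\otimes d\eta
   +\bigl([0,w]+[g,w]\bigr)\otimes(g*d\eta).
\]
(If $k=1$, then $d\eta=0$ and only the first term is present.) For each
facet $\zeta$ of $\eta$, the set $\{g,w\}\cup\zeta$ is a basis of $G$,
so $y\in\B_{k-2}$. The boundaries of the three terms are
\begin{gather*}
 g\otimes\eta+[0,g]\otimes d\eta,\\
 \bigl([0,g]+[0,w]+[g,w]\bigr)\otimes d\eta,\\
 g\otimes(g*d\eta)+\bigl([0,w]+[g,w]\bigr)\otimes d\eta.
\end{gather*}
Adding them gives
$\partial y=g\otimes(\eta+g*d\eta)=\partial(g\otimes\sigma)$.
\end{proof}

The complexes $\B_\bullet$ and $\widehat\B_\bullet$ agree below degree
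$k-2$. The two lemmas and Theorem~\ref{thm:iso} therefore give the
following statement, which also recovers \cite[Corollary 5.4]{CLL}.

\begin{corollary}\label{cor:exact}
For every $k\ge1$ there is an exact sequence
\[
 0\to\mathcal Z_{k+1}(G_k)\to\B_{k-2}\to\B_{k-3}\to\cdots\to\B_{-2}\to0.
\]
\end{corollary}

\subsection{The dimension formula}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
By Corollary~\ref{cor:exact}, we have to count a basis of $\B_\bullet$,
giving the sign $(-1)^{k-r}$ to an element whose support has rank $r$.

Fix a class $[\Delta]$ with $|\Delta|=p+2$, where $0\le p\le k-1$. Then
$\dir\Delta$ has rank $p+1$. The number of cells
$[\Delta]\otimes\sigma$ with $|\sigma|=\ell$ is
$\frac1{\ell!}\prod_{j=1}^{\ell}(2^k-2^{p+j})$, and their supports have
rank $p+1+\ell$. So $[\Delta]$ contributes $A_{p,k}$. In the same way,
$G\otimes\widetilde C_\bullet$ without its omitted top summand
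contributes $k(A_{-1,k}-f_{k-1,k})$.

It remains to count the classes $[\Delta]$. There are $f_{p,k}$ affine
$(p+1)$-simplices containing $0$, and those in the class of $\Delta$ are
the translates $\Delta+a$ with $a\in\Delta$. For $p=0$ the two
translates coincide. For $p\ge1$ the $p+2$ translates are distinct:
otherwise some $t\ne0$ would preserve $\Delta$, which would then contain
four distinct points $a,a+t,b,b+t$, contrary to affine independence.
Hence
\[
 \dim\mathcal Z_{k+1}(G_k)=A_{0,k}f_{0,k}
 +\sum_{p=1}^{k-1}\frac{A_{p,k}f_{p,k}}{p+2}
 +k\bigl(A_{-1,k}-f_{k-1,k}\bigr).
\]
For $k\ge2$, the last term of the sum is $f_{k-1,k}/(k+1)$, since
$A_{k-1,k}=1$. The theorem follows.
\end{proof}

\begin{example}
For $k=3$, the groups $\B_1,\B_0,\B_{-1},\B_{-2}$ have dimensions
$119,112,28,3$. Thus $\dim\mathcal Z_4(G_3)=119-112+28-3=32$, the value
found in \cite{LCLS}. For $k=1,2,4$, the last display of the proof gives
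$0$, $0$ and $3177$.
\end{example}

\section{Appendix: comparison with the original definitions}

We check that $\B_\bullet$ and $D$ are the objects of \cite{CLL}. For a
nonempty simplex $\theta$ of $X(G)$ and $a\in\theta$, write
$\theta_a=\{b+a\mid b\in\theta,\ b\ne a\}$. In \cite{CLL}, the simplex
$\theta$ is declared equivalent to itself and to the simplices
$\{a\}\cup\theta_a$, and $c(\theta)$ is the sum over its class. The
complex of \cite[Section 5.1]{CLL} is the direct sum of the spaces
$G\otimes\widetilde C_q$ for $q\le k-2$ and of one space
$c(\theta)\otimes\widetilde C_\bullet(\Lk\theta)$ for each class. Its
differential is $d$ on the second factor, plus the map on the first
factor that kills $G$ and is given by
\[
 c(\{a\})\mapsto a,\qquad
 c(\theta)\mapsto c(\theta_a)+\sum_{b\in\theta}c(\theta\setminus\{b\})
 \quad(|\theta|\ge2,\ \text{any }a\in\theta).
\]

Translating $\{0\}\cup\theta$ by $a$ gives $\{0\}\cup\{a\}\cup\theta_a$.
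So $c(\theta)\leftrightarrow[\{0\}\cup\theta]$ is a bijection between
their classes and ours, and $\sigma\in\Lk\theta$ is the condition that
$[\{0\}\cup\theta]\otimes\sigma$ be a cell. For $|\theta|\ge2$, deleting
$b\in\theta$ from $\{0\}\cup\theta$ gives the term
$c(\theta\setminus\{b\})$, and deleting $0$ gives
$[\theta]=[\{0\}\cup\theta_a]$, the term $c(\theta_a)$. Also
$\delta[0,a]=a$. The displayed map is therefore $\delta$, and the two
complexes coincide.

Finally, order the factors of $\tau=\rho_0\cdots\rho_k$ so that
$0\in\Lambda$, and let $\alpha_1,\dots,\alpha_k$ be the basis dual to
$\rho_1,\dots,\rho_k$. The dual data of \cite[Definition 3.5]{CLL} is
\[
 c(\{\alpha_i\mid i\in\Lambda\setminus\{0\}\})\otimes
 \{\alpha_i\mid i\notin\Lambda\}.
\]
In our coordinates, $\alpha_i=e_i+e_0$ for $i\in\Lambda\setminus\{0\}$
and $\alpha_i=e_i$ for $i\notin\Lambda$. So this is \eqref{eq:D}, with
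the affine simplex translated by $e_0$.

\end{document}
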